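\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}
\allowdisplaybreaks[1]
\title{Classification of the Non-linear Realisations of the Matter Coupled
$\mathcal{N}=2$, $D=6$ Supergravities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the ungauged $\mathcal{N}=2$, $D=6$ supergravities, with any
number of tensor, vector and hypermultiplets, whose bosonic matter equations
are the twisted self-duality condition of a doubled coset, and we construct a
coset superalgebra for each of them. The hyperscalars must locally parameterize
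an Alekseevskii space. The vector-tensor coupling must either point along a
single null direction or be given by a Hurwitz-Radon system of matrices. The
list contains infinitely many theories with a non-reductive duality group. They
provide gauge invariant six-dimensional origins for the non-symmetric
homogeneous very special geometries $L(q,P,\dot P)$.
\end{abstract}

\textbf{Pacs numbers}: 04.65.+e, 12.60.Jv, 11.15.-q, 11.10.Lm.

\section{Introduction}

In the doubled formalism of Cremmer, Julia, L\"u and Pope \cite{cjlp} the
potentials of a supergravity and their duals are the coordinates of a
supergroup, and the matter field equations become a twisted self-duality
condition on its Cartan form. Y{\i}lmaz \cite{yilmaz} obtained such a coset
realisation for the $\mathcal{N}=2$ (that is, chiral $(1,0)$) supergravity in
$D=6$ with one tensor multiplet, and proposed the study of further matter
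couplings.

Realisations with more matter are known when the reduction of the theory to
three dimensions is a symmetric space sigma model. They are based on real
Borcherds superalgebras \cite{hjp}, and Kac-Moody formulations have been
proposed for the same class \cite{rvw}. Both structures are worked out in
\cite{hl} for two tensor and two vector multiplets. With $n_T$ tensor and $n_V$
vector multiplets this class consists of the theories with $n_V=0$, those with
$n_T=1$, and the four magical theories \cite{gss}. For general six-dimensional
theories the hierarchy of dual potentials is known \cite{ho}, but it does not
decide when the whole system, scalars included, is a coset. The known
homogeneous candidates outside the symmetric class have vectors in a spinor
representation of $SO(1,n_T)$, and they fail to be gauge invariant \cite{afl}.

In this work we settle the question for all ungauged couplings. The vectors take
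values in $V=\R^{n_V}$ and the two-forms in $W=\R^{1,n_T}$. Their interaction is
fixed by a symmetric bilinear map $b:V\times V\to W$. For $n_T\geq1$ we put
$n=n_T-1$ and write
\begin{equation}\label{lc}
w=(w^+,\mathbf{w},w^-)\in\R\oplus\R^n\oplus\R=W,\qquad
w\cdot w=w^+w^--|\mathbf{w}|^2 .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{A gauge invariant, ungauged
$\mathcal{N}=2$, $D=6$ supergravity with positive kinetic terms has a coset
realisation, as defined in section three, if and only if the following two
conditions hold.}
\begin{itemize}
\item[(i)] \emph{The hyperscalar manifold, if present, is locally isometric to
an Alekseevskii space.}
\item[(ii)] \emph{Either $n_V=0$, or constant linear redefinitions of the fields
bring $b$ to one of the forms}
\begin{align}
\text{I}:\quad &b(x,x)=(|x|^2,\,0,\,0), && x\in\R^{n_V},\label{typeI}\\
\text{II}:\quad &b(z,z)=\Big(|x|^2,\,\sum_{i=1}^{s}y^i\Gamma_ix,\,|y|^2\Big),
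&& z=(x,y)\in\R^n\oplus\R^s,\label{typeII}
\end{align}
\emph{where $n,s\geq1$ in type II, and the real $n\times n$ matrices $\Gamma_i$
obey}
\begin{equation}\label{hr}
\Gamma_i^t\Gamma_j+\Gamma_j^t\Gamma_i=2\delta_{ij}\,\mathbf{1}.
\end{equation}
\end{itemize}
\emph{Type I exists for all $n_T\geq1$ and all $n_V$. Type II exists exactly
when}
\begin{equation}\label{range}
2\leq n_T\leq n_V\leq n_T-1+\rho(n_T-1),
\end{equation}
\emph{where $\rho(2^{4a+c}m)=8a+2^c$, for odd $m$ and $0\leq c\leq3$, is the
Hurwitz-Radon function.}
\medskip

The theory of \cite{yilmaz} has $n_T=1$, $n_V=0$, and the magical theories are
the type II theories with $s=n$. To our knowledge the realisations of type I
with $n_T\geq2$, $n_V\geq1$ and of type II with $s<n$ are new, and so is the
proof that the list is complete. The method of doubling is that of \cite{cjlp}.
Systems of the form \eqref{hr} are familiar from homogeneous cones
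\cite{vin63,ams} and from five-dimensional supergravity \cite{dwvp}, and our use
of a triangular subgroup in section four follows Vinberg's treatment of cones.

Section two gives the field equations and their first-order form. In section
three we construct the coset whenever the global symmetries act simply
transitively on the scalars, and we show that transitivity is necessary. In
section four we solve this condition, write down the resulting algebras and
identify the five-dimensional reductions.

\section{The Matter Coupled $\mathcal{N}=2$, $D=6$ Supergravity}

The bosonic fields of the theory with $n_T$ tensor, $n_V$ vector and $n_H$
hypermultiplets are \cite{ns,frs,co}
\begin{equation}
(e_\mu^m,\;B,\;A,\;v,\;q).
\end{equation}
Here $B$ is a $W$-valued two-form and $A$ is a $V$-valued one-form. The product
on $W$ has signature $(+,-,\dots,-)$, and $v$ lies on the future sheet $\HH$ of
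the hyperboloid $v\cdot v=1$, whose metric is $g_{\HH}=-dv\cdot dv$. The
hyperscalars $q$ lie on a quaternionic K\"ahler manifold $(Q,g_Q)$, which is
Einstein with negative scalar curvature. We write $\Phi=(v,q)\in\M=\HH\times Q$
and denote the product metric by $\langle\,,\rangle$.

The space-time metric is mostly plus and
$\alpha\wedge\ast\beta=(\alpha,\beta)\ast1$, so that $\ast^2=+1$ on odd forms
and $\ast^2=-1$ on even forms. Wedge products are understood, in the order in
which the forms are written. We define
\begin{gather}
F=dA,\qquad H=dB+\half\,b(A,F),\label{FH}\\
m_v(z,z')=v\cdot b(z,z'),\qquad I_vw=2(v\cdot w)\,v-w .
\end{gather}
Gauge invariance \cite{afl,co} and positivity of the vector kinetic term require
\begin{equation}\label{null}
b(z,z)\cdot b(z,z)=0,\qquad m_v(z,z)>0\qquad\text{for all }z\neq0 .
\end{equation}
We assume \eqref{null} throughout. It says that $b(z,z)$ is a future null
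vector, so positivity for one $v$ implies positivity for all $v$. It also forces
$n_V=0$ when $n_T=0$.

Up to conventions and rescalings of the fields, the bosonic pseudo-lagrangian of
\cite{ns,frs,co} is
\begin{equation}
\mathcal{L}=\half R\ast1-\half\langle d\Phi,\ast d\Phi\rangle
-\tfrac14\,H\cdot I_v\ast H-\half\,m_v(F,\ast F)+\tfrac14\,B\cdot b(F,F).
\end{equation}
As in \cite{cjlp,yilmaz} the metric will be treated as a background. The matter
equations, including the duality constraint that supplements $\mathcal{L}$, are
\begin{subequations}\label{eom}
\begin{align}
\ast H&=-I_vH,\label{eomH}\\
d\,m_v(z,\ast F)&=b(z,F)\cdot H,\label{eomA}\\
u\cdot d\ast dv&=(u\cdot H)(v\cdot H)-\half\,u\cdot b(F,\ast F),\label{eomv}\\
\nabla\ast dq&=0,\label{eomq}
\end{align}
\end{subequations}
for all constant $z\in V$ and all $u\perp v$. The second-order equation for $B$
follows from \eqref{eomH} and $dH=\half b(F,F)$.

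The coupling $b$ breaks the isometry group of $\HH$. What remains is
\begin{equation}
G=\{(L,\Lambda)\in GL(V)\times SO(W)\;:\;\Lambda\,b(z,z')=b(Lz,Lz')\}_0,
\end{equation}
where the subscript denotes the identity component. Let $X$ be an infinitesimal
symmetry in $G\times\mathrm{Isom}(Q)$, where the second factor acts trivially on
$V$ and $W$. Let $k_X$ be its Killing vector on $\M$, whose $\HH$-component is
$Xv$. We introduce
\begin{equation}
f(z)=m_v(z,\ast F),\qquad j(X)=-\langle k_X,\ast d\Phi\rangle .
\end{equation}

To rewrite the scalar equations put $H=v\,(v\cdot H)+H_\perp$. By \eqref{eomH}
the components of $H_\perp$ are self-dual three-forms, so their mutual wedge
products vanish. Together with the invariance of $b$ this gives
\begin{equation}
H\cdot XH=2\,(Xv\cdot H)(v\cdot H),\qquad Xv\cdot b(F,\ast F)=-2f(XF).
\end{equation}
Killing's equation gives $dj(X)=Xv\cdot d\ast dv-\langle k_X,\nabla\ast
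dq\rangle$. Hence, given \eqref{eomH}, the Maxwell equation and the component of
\eqref{eomv}, \eqref{eomq} along $k_X$ are
\begin{equation}\label{div}
df(z)=b(z,F)\cdot H,\qquad dj(X)=\half\,H\cdot XH+f(XF).
\end{equation}
If $X$ runs over a Lie algebra $\s$ whose Killing vectors span the tangent
spaces of $\M$, then \eqref{eomH} and \eqref{div} are equivalent to \eqref{eom}.

We now introduce a $V^*$-valued three-form $\wt A$ and an $\s^*$-valued
four-form $\wt\Phi$, and set
\begin{equation}\label{dual}
\begin{aligned}
\mathcal{F}(z)&=d\wt A(z)+b(z,A)\cdot\big(dB+\tfrac16\,b(A,F)\big),\\
\mathcal{J}(X)&=d\wt\Phi(X)+d\wt A(XA)+\half\,B\cdot X\,dB
+b(XA,A)\cdot\big(\half\,dB+\tfrac1{24}\,b(A,F)\big).
\end{aligned}
\end{equation}
We shall see in \eqref{bianchi} that $\mathcal{F}$ and $\mathcal{J}$ satisfy
\eqref{div} identically. The first-order equations of the theory are then
\begin{equation}\label{first}
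\ast H=-I_vH,\qquad f=\mathcal{F},\qquad j=\mathcal{J}.
\end{equation}

\section{The Doubled-formalism and the Coset Structure}

Since we want to prove non-existence as well as existence, we first state what
is meant by a coset realisation. It consists of three ingredients.

The first is a Lie superalgebra $\g=\g_0\oplus\dots\oplus\g_4$ with
$[\g_p,\g_{p'}]\subset\g_{p+p'}$, in which $\g_p$ has parity $(-1)^p$ and
couples to the $p$-form potentials. There is one generator for each field and
each dual field, so that
\begin{equation}
\g_1\cong V,\qquad\g_2\cong W,\qquad\g_3\cong V^*,\qquad
\dim\g_0=\dim\g_4=\dim\M .
\end{equation}
The second is a local diffeomorphism $g\mapsto\Phi(g)$ from a neighbourhood of
the identity in the Lie group of $\g_0$ to $\M$. The third is a constant
invertible linear map $\SSS$ with $\SSS\g_p=\g_{4-p}$.

Forms and generators are multiplied with the sign rule
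$[\alpha X,\beta X']=(-1)^{p\deg\beta}\alpha\beta\,[X,X']$ for $X\in\g_p$. The
coset map and its Cartan form are
\begin{equation}\label{coset}
\nu=g\,e^{A}e^{B}e^{\wt A}e^{\wt\Phi},\qquad
\G=d\nu\,\nu^{-1}=\G_0+\dots+\G_4,
\end{equation}
where $\G_p$ is a $\g_p$-valued $(p+1)$-form. The Cartan-Maurer equation
$d\G=\half[\G,\G]$ holds identically. We make two requirements.
\begin{itemize}
\item[(R1)] The field strengths \eqref{FH} are reproduced off-shell:
$\G_1=\Ad_gF$ and $\G_2=\Ad_gH$.
\item[(R2)] On every space-time, $(\Phi,A,B)$ solves \eqref{eom} if and only if
there locally exist $\wt A$ and $\wt\Phi$ such that
\begin{equation}\label{tsd}
\ast\G=\SSS\G .
\end{equation}
\end{itemize}
Nothing is assumed about the structure of $\g_0$ or about its action on the
other generators.

\subsection*{The construction}

Suppose that a group $S\subset G\times\mathrm{Isom}(Q)$ acts simply transitively
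on $\M$. A local action is enough. We take $\g_0=\s$, the Lie algebra of $S$,
and we introduce generators $Y(z)$, $Z(w)$, $\wt Y(\xi)$ and $\wt K(\lambda)$ of
degrees $1,2,3,4$. They depend linearly on $z\in V$, $w\in W$, $\xi\in V^*$ and
$\lambda\in\s^*$, and $\s$ acts on them in these four representations. The
remaining non-vanishing brackets are
\begin{equation}\label{alg}
\begin{aligned}
\{Y(z),Y(z')\}&=Z\big(b(z,z')\big),&
[Z(w),Y(z)]&=\wt Y\big(w\cdot b(z,\,\cdot\,)\big),\\
[Z(w),Z(w')]&=\wt K\big(X\mapsto w\cdot Xw'\big),\quad&
\{Y(z),\wt Y(\xi)\}&=\wt K\big(X\mapsto\xi(Xz)\big).
\end{aligned}
\end{equation}

These brackets are built from $S$-invariant tensors, so the Jacobi identities
which involve $\s$ hold. Since the degree cannot exceed four, only the triples
$YYY$ and $YYZ$ remain, and by polarisation the arguments of the $Y$'s may be
taken equal. The first identity reads
\begin{equation}
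[\{Y(z),Y(z)\},Y(z)]=\wt Y\big(b(z,z)\cdot b(z,\,\cdot\,)\big)=0 .
\end{equation}
This is the derivative of the quartic condition in \eqref{null}, so it is
equivalent to gauge invariance. The second identity is
$[Z(w),\{Y(z),Y(z)\}]=2\{[Z(w),Y(z)],Y(z)\}$. Evaluated on $X\in\s$ it reads
$w\cdot Xb(z,z)=2\,w\cdot b(z,Xz)$, which is the invariance of $b$. Thus $\g$ is
a Lie superalgebra.

The expansions of $de^Xe^{-X}$ and $e^XX'e^{-X}$ in repeated brackets terminate
in positive degree. They give
\begin{equation}\label{cartan}
\G=dg\,g^{-1}+\Ad_g\big(F+H+\mathcal{F}+\mathcal{J}\big),
\end{equation}
with $H=dB+\half[A,F]$ and
\begin{equation}
\begin{aligned}
\mathcal{F}&=d\wt A+[A,dB]+\tfrac16[A,[A,F]],\\
\mathcal{J}&=d\wt\Phi+[A,d\wt A]+\half[B,dB]+\half[A,[A,dB]]
+\tfrac1{24}[A,[A,[A,F]]].
\end{aligned}
\end{equation}
By \eqref{alg} these are the expressions \eqref{FH} and \eqref{dual}, which
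proves (R1). The Cartan-Maurer equation at $g=1$ gives
$d\mathcal{F}=[F,H]$ and $d\mathcal{J}=\half[H,H]+[F,\mathcal{F}]$, that is
\begin{equation}\label{bianchi}
d\mathcal{F}(z)=b(z,F)\cdot H,\qquad
d\mathcal{J}(X)=\half\,H\cdot XH+\mathcal{F}(XF).
\end{equation}

To define $\SSS$ we fix $\Phi_0=(v_0,q_0)$ and put $\Phi(g)=g^{-1}\Phi_0$. The
form $\kappa(X,X')=\langle k_X,k_{X'}\rangle|_{\Phi_0}$ on $\s$ is positive
definite, because the action is simply transitive. Regarding $\kappa$ and
$m_{v_0}$ as maps to the dual spaces, we set
\begin{equation}\label{S}
\SSS|_{\g_0}=\kappa,\quad \SSS|_{\g_1}=-m_{v_0},\quad
\SSS|_{\g_2}=-I_{v_0},\quad \SSS|_{\g_3}=m_{v_0}^{-1},\quad
\SSS|_{\g_4}=\kappa^{-1}.
\end{equation}
Then $\SSS^2=(-1)^p$ on $\g_p$, which is the value of $\ast^2$ on $\G_p$. Hence
\eqref{tsd} reduces to
\begin{equation}\label{three}
\ast\G_2=-I_{v_0}\G_2,\qquad\G_3=m_{v_0}(\,\cdot\,,\ast\G_1),\qquad
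\G_4=\kappa(\,\cdot\,,\ast\G_0).
\end{equation}
From $\Phi=g^{-1}\Phi_0$ we have
\begin{equation}
gI_vg^{-1}=I_{v_0},\qquad m_v(z,z')=m_{v_0}(gz,gz'),\qquad
j(X)=\kappa(\Ad_gX,\ast\G_0).
\end{equation}
The last relation uses $d\Phi=-(g^{-1})_*\,k_{\G_0}(\Phi_0)$ and
$k_X(\Phi)=(g^{-1})_*\,k_{\Ad_gX}(\Phi_0)$. Inserting these relations and
\eqref{cartan} in \eqref{three} gives exactly \eqref{first}.

Now \eqref{first} and \eqref{bianchi} imply \eqref{div}, and therefore
\eqref{eom}. Conversely, for a solution of \eqref{eom} the form
$f-\mathcal{F}|_{\wt A=0}$ is closed by \eqref{div} and \eqref{bianchi}, so it
locally equals $d\wt A$ for some $\wt A$. With this $\wt A$ the form
$j-\mathcal{J}|_{\wt\Phi=0}$ is closed for the same reason, and this determines
$\wt\Phi$. Thus (R2) holds.

\subsection*{The necessity of homogeneity}

Now take an arbitrary coset realisation. We show that $G$ is transitive on $\HH$
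and that condition (i) holds. All group elements below are close to the
identity.

Let $L(g)$ and $M(g)$ be the actions of $\Ad_g$ on $\g_1\cong V$ and
$\g_2\cong W$. We always have $\G_2=\Ad_g(dB+\half[A,F])$, and the values of $A$
and $F$ at a point are arbitrary. So (R1) says that the bracket
$\g_1\times\g_1\to\g_2$ is $b$, and consequently
\begin{equation}\label{LM}
M(g)\,b(z,z')=b(L(g)z,L(g)z').
\end{equation}

It is not yet known that $M(g)$ respects the product on $W$. To see that it does
up to scale, consider flat space-time with constant scalars and $A=0$. Let
$\omega_\pm$ be non-zero constant three-forms with
$\ast\omega_\pm=\pm\omega_\pm$. Both $H=v\,\omega_-$ and $H=u\,\omega_+$, with
$u\perp v$, solve \eqref{eom}. Applying (R2) to these solutions gives
$\SSS M(g)v=-M(g)v$ and $\SSS M(g)u=M(g)u$. Hence
$M(g)^{-1}\SSS M(g)=-I_{v(g)}$, and since $M$ is a representation,
\begin{equation}
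I_{v(gh)}=M(h)^{-1}I_{v(g)}M(h).
\end{equation}

Fix $h$ and put $P=M(h)^{-1}$. Then $P$ maps $v(g)$ to a multiple of $v(gh)$,
and it maps $v(g)^\perp$ onto $v(gh)^\perp$. If $P^\dagger$ is the adjoint with
respect to the product on $W$, it follows that $v(g)$ is an eigenvector of
$P^\dagger P$. As $g$ varies, the multiples of $v(g)$ fill an open subset of
$W$. Therefore $P^\dagger P=c\,\mathbf{1}$, and $c=Pv(g)\cdot Pv(g)>0$. The map
$\Lambda(h)=c^{-1/2}P$ is thus a Lorentz transformation, and by continuity in
$h$ and \eqref{LM},
\begin{equation}\label{equiv}
v(gh)=\Lambda(h)\,v(g),\qquad\big(c^{-1/4}L(h)^{-1},\,\Lambda(h)\big)\in G .
\end{equation}
So the $G$-orbit of $v(1)$ contains a ball around $v(1)$. Since $G$ acts by
isometries, the orbit contains a ball of the same radius around each of its
points. It is therefore open and closed, and $G$ is transitive on $\HH$.

For the hyperscalars take flat space-time and $A=B=0$. Let $\Phi(t)$ be a
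geodesic of $\M$, where $t$ is a spatial coordinate. This solves \eqref{eom}.
Put $\theta=\dot gg^{-1}$. Then $\G_0=\theta\,dt$ and $\G_1=\G_2=0$, and (R2)
gives $\G_3=0$ and $\G_4=\SSS^{-1}\theta\ast dt$. The degree four part of the
Cartan-Maurer equation becomes
\begin{equation}
\dot\theta=\SSS\,[\theta,\SSS^{-1}\theta].
\end{equation}
This second-order equation for $g(t)$ is satisfied by every geodesic, so it is
the geodesic equation. It is invariant under $g\mapsto gh$. Right translations
therefore preserve the Levi-Civita connection of $\M$, and with it the Ricci
tensor
\begin{equation}
\mathrm{Ric}=-(n_T-1)\,g_{\HH}-c_Q\,g_Q,\qquad c_Q>0 .
\end{equation}
By \eqref{equiv} they preserve $g_{\HH}$, so they preserve $g_Q$ as well. The
elements $h$ with $\Lambda(h)v(1)=v(1)$ form a local subgroup, which $\Phi$
identifies with an open part of $\{v(1)\}\times Q$. Hence $Q$ is locally
isometric to a simply connected Lie group with a right-invariant metric.

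This group is a homogeneous quaternionic K\"ahler manifold of negative scalar
curvature. B\"ohm and Lafuente \cite{bl} have proved that every such manifold is
an Alekseevskii space, so (i) is necessary. The Alekseevskii spaces include the
non-compact symmetric quaternionic K\"ahler spaces. They are classified in
\cite{alek,dwvp,cortes}, and each has a simply transitive solvable group of
isometries. So (i) also provides the factor of $S$ which acts on $Q$.

\section{The Couplings and Their Algebras}

To finish the proof of the theorem we show that transitivity of $G$ on $\HH$
implies (ii), and that (ii) provides a simply transitive subgroup of $G$. For
$n_T=0$ there is nothing to prove, so let $n_T\geq1$. In the coordinates
\eqref{lc} we put $v_0=(1,0,1)$ and define, for $\mathbf{u}\in\R^n$,
\begin{equation}\label{KE}
Kw=(w^+,0,-w^-),\qquad
E_{\mathbf{u}}w=(2\,\mathbf{u}^t\mathbf{w},\;w^-\mathbf{u},\;0).
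\end{equation}
These obey $[K,E_{\mathbf{u}}]=E_{\mathbf{u}}$ and
$[E_{\mathbf{u}},E_{\mathbf{u}'}]=0$. They span the solvable Iwasawa subalgebra
of $\mathfrak{so}(W)$, whose group is simply transitive on $\HH$.

\subsection*{The normal form of the coupling}

Assume that $G$ is transitive. We use the following theorem \cite{vin61}: the
identity component of a real linear algebraic group is a product $G_tG_c$, where
$G_c$ is compact and $G_t$ is connected and triangular in a real basis. Our
group $G\subset GL(V\oplus W)$ is of this kind. The subgroup $G_c$ fixes a point
of $\HH$, namely the normalised average of one of its orbits. Hence $G_t$ is
already transitive.

Being triangular, $G_t$ preserves a line in $W$. If a non-null vector $w$
spanned this line, then $v\cdot w$ would be a non-constant invariant function on
$\HH$. So the line is null, and we may take it to be spanned by $(1,0,0)$. Its
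stabiliser in $\mathfrak{so}(W)$ is spanned by $K$, the $E_{\mathbf{u}}$ and the
rotations of $\mathbf{w}$.

The generators of $G_t$ have real eigenvalues, so they have no rotation
component. By transitivity they must then give $K$ and all the $E_{\mathbf{u}}$.
A generator of $G_t$ which vanishes on $W$ is antisymmetric with respect to
$m_{v_0}$ and has real eigenvalues, so it vanishes on $V$ too. It follows that
$K$ and $E_{\mathbf{u}}$ act on $V$ with the same commutators as on $W$, and
that $K$ has real eigenvalues there.

Let $b^\pm(z)$ be the components of $b(z,z)$ along $w^\pm$. Invariance of $b$
gives
\begin{equation}
2\,m_{v_0}(e^{tK}z,e^{tK}z)=e^{t}\,b^+(z)+e^{-t}\,b^-(z).
\end{equation}
For an eigenvector with eigenvalue $\lambda$ the left side is a positive
multiple of $e^{2\lambda t}$, so $\lambda=\pm\half$. A non-trivial Jordan block
would produce a term $t^2e^{2\lambda t}$, which is absent on the right. Hence
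$V=V_+\oplus V_-$, with $K=\pm\half$ on $V_\pm$. Comparing the $K$-weights we
find, for $z=(x,y)\in V_+\oplus V_-$,
\begin{equation}\label{normal}
b(z,z)=\big(|x|^2,\;\mu_yx,\;|y|^2\big).
\end{equation}
Here the two norms are Euclidean by positivity, and $\mu_y:V_+\to\R^n$ is a
linear map which depends linearly on $y$. The null condition in \eqref{null}
becomes
\begin{equation}\label{left}
\mu_y^t\mu_y=|y|^2\,\mathbf{1}_{V_+}.
\end{equation}

Since $E_{\mathbf{u}}$ raises the weight by one, it maps $(x,y)$ to $(x',0)$,
with $x'$ depending only on $\mathbf{u}$ and $y$. The invariance condition
$E_{\mathbf{u}}b(z,z)=2\,b(E_{\mathbf{u}}z,z)$ reads
\begin{equation}
\big(2\,\mathbf{u}^t\mu_yx,\;|y|^2\mathbf{u},\;0\big)
=\big(2\,x'^{\,t}x,\;\mu_yx',\;0\big).
\end{equation}
It is equivalent to
\begin{equation}\label{right}
E_{\mathbf{u}}(x,y)=(\mu_y^t\mathbf{u},\,0),\qquad
\mu_y\mu_y^t=|y|^2\,\mathbf{1}_{\R^n}.
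\end{equation}

If $V_-=0$ we have type I. If $V_-\neq0$, then \eqref{left} and \eqref{right}
show that $\mu_y$ is an isometry of $V_+$ onto $\R^n$ for every unit vector $y$.
For $n=0$ this means $V_+=0$, which is type I again after exchanging $w^+$ and
$w^-$. For $n\geq1$ we identify $V_+$ with $\R^n$ and write
$\mu_y=\sum_iy^i\Gamma_i$. Then \eqref{left} is \eqref{hr}, and we have type II.

Conversely, the couplings of both types satisfy \eqref{null}. They also satisfy
the second equation in \eqref{right}. This is empty for type I, and for type II
it follows from \eqref{left} because $\mu_y$ is a square matrix. So
$K(x,y)=(\half x,-\half y)$ and the first equation in \eqref{right} extend
\eqref{KE} to symmetries of $b$. They generate a subgroup of $G$ which is simply
transitive on $\HH$, and the construction of section three applies.

Finally, the Hurwitz-Radon theorem \cite{shapiro} states that \eqref{hr} has a
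real $n\times n$ solution if and only if $s\leq\rho(n)$. With $n_T=n+1$ and
$n_V=n+s$ this is \eqref{range}. The theorem is proved.

\subsection*{The coset algebras}

We can now write \eqref{alg} explicitly. The scalar generators are $K$ and
$E_a$, with $a=1,\dots,n$. The odd generators $Y_\alpha$ and $U_i$ correspond to
orthonormal bases of $V_+$ and $V_-$. The two-form generators are $Z_+$, $Z_a$
and $Z_-$. A tilde marks the dual basis, and $\Gamma_i^{a\alpha}$ are the entries
of $\Gamma_i$. For type I all terms with an index $i$ are absent. The
non-vanishing brackets are
\begin{gather}
[K,E_a]=E_a,\quad[K,Y_\alpha]=\half Y_\alpha,\quad[K,U_i]=-\half U_i,\quad
[K,Z_\pm]=\pm Z_\pm,\notag\\
[K,\wt E^a]=-\wt E^a,\quad[K,\wt Y^\alpha]=-\half\wt Y^\alpha,\quad
[K,\wt U^i]=\half\wt U^i,\notag\\
[E_a,U_i]=\Gamma_i^{a\alpha}Y_\alpha,\quad[E_a,Z_-]=Z_a,\quad
[E_a,Z_b]=2\delta_{ab}Z_+,\notag\\
[E_a,\wt Y^\alpha]=-\Gamma_i^{a\alpha}\wt U^i,\quad
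[E_a,\wt E^b]=\delta_a^b\wt K,\notag\\
\{Y_\alpha,Y_\beta\}=\delta_{\alpha\beta}Z_+,\quad
\{Y_\alpha,U_i\}=\half\Gamma_i^{a\alpha}Z_a,\quad
\{U_i,U_j\}=\delta_{ij}Z_-,\label{explicit}\\
[Z_-,Y_\alpha]=\half\wt Y^\alpha,\quad[Z_+,U_i]=\half\wt U^i,\notag\\
[Z_a,Y_\alpha]=-\half\Gamma_i^{a\alpha}\wt U^i,\quad
[Z_a,U_i]=-\half\Gamma_i^{a\alpha}\wt Y^\alpha,\notag\\
[Z_-,Z_+]=\half\wt K,\quad[Z_-,Z_a]=\wt E^a,\notag\\
\{Y_\alpha,\wt Y^\beta\}=\half\delta_\alpha^\beta\wt K,\quad
\{U_i,\wt U^j\}=-\half\delta_i^j\wt K,\quad
\{U_i,\wt Y^\alpha\}=\Gamma_i^{a\alpha}\wt E^a.\notag
\end{gather}
The pseudo-involution \eqref{S} is determined by $\SSS^2=(-1)^p$ and
\begin{equation}
\begin{gathered}
\SSS K=\wt K,\qquad\SSS E_a=\wt E^a,\qquad
\SSS Y_\alpha=-\half\wt Y^\alpha,\qquad\SSS U_i=-\half\wt U^i,\\
\SSS Z_\pm=-Z_\mp,\qquad\SSS Z_a=Z_a .
\end{gathered}
\end{equation}
The hypermultiplets add the direct summand $\s_Q\ltimes\s_Q^*$, where $\s_Q$ is
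the solvable algebra of $Q$.

For $n_T=1$ and $n_V=0$ put $Y=\sqrt2\,Z_+$ and $\wt Y=-\sqrt2\,Z_-$. Then
\eqref{explicit} reduces to $[K,Y]=Y$, $[K,\wt Y]=-\wt Y$ and
$[Y,\wt Y]=\wt K$, with $\SSS Y=\wt Y$. This is the realisation of
\cite{yilmaz}.

The equality $s=n$ is possible only for $n=1,2,4,8$, where $\mu$ is equivalent
to the multiplication of a normed division algebra \cite{shapiro}. These are the
magical theories, with $(n_T,n_V)=(2,2)$, $(3,4)$, $(5,8)$ and $(9,16)$. The
smallest of the other type II theories has $n_T=n_V=3$. It belongs to the series
\begin{equation}
b(z,z)=(|x|^2,\;y\,x,\;y^2),\qquad x\in\R^{n},\quad y\in\R,
\end{equation}
which has $n_T=n_V=n+1$. For $n_T=9$ every value $9\leq n_V\leq16$ occurs.

The new theories do not arise from a larger semisimple duality group. To see
this, sum $b(z_A,z_A)$ over an $m_v$-orthonormal basis $z_A$ of $V$. The result
is a vector in $W$ which depends $G$-equivariantly on $v$, and at $v_0$ it
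equals $(2\dim V_+,0,2\dim V_-)$. The two dimensions differ unless the theory is
magical or $n_V=0$. When they differ, the stabiliser of $v_0=(1,0,1)$ must fix
$(1,0,0)$. The null line through this vector is also preserved by the transitive
subgroup \eqref{KE}, and hence by all of $G$. The $E_{\mathbf{u}}$ then span an
abelian ideal in the image of the Lie algebra of $G$ in $\mathfrak{so}(W)$. For
$n_T\geq2$ this ideal is not central, so $G$ is not reductive.

The theorem also excludes theories which are otherwise consistent. The coupling
\begin{equation}
b(z,z)=\big(x^2,\;(xy,0),\;y^2\big),\qquad x,y\in\R,
\end{equation}
has $n_T=3$, $n_V=2$ and satisfies \eqref{null}. Its values span three
dimensions, so it is not of type I, and it violates \eqref{range}. This theory
has no coset realisation, although its scalar manifold $SO(1,3)/SO(3)$ is a
symmetric space.

\subsection*{The five-dimensional reduction}

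On a circle the tensor and vector multiplets give the very special real geometry
with cubic form $\mathcal{V}=\tau\,w\cdot w-2\,w\cdot b(z,z)$ \cite{fms,afl}.
Here $\tau$ is the Kaluza-Klein scalar. The relative sign is fixed by positivity
of the kinetic terms, and the factor two is a choice of normalisation. For
\eqref{normal} we get
\begin{equation}
\mathcal{V}=\tau w^+w^--\tau|\mathbf{w}|^2-w^-|x|^2-w^+|y|^2
+2\,\mathbf{w}^t\mu_yx .
\end{equation}
We put $\sigma=\half(\tau+w^-)$, $y^0=\half(\tau-w^-)$ and
$\psi=(\mathbf{w},x)$, and we take $s=0$ for type I. Then
\begin{gather}
\mathcal{V}=w^+\Big(\sigma^2-\sum_{k=0}^s(y^k)^2\Big)-\sigma|\psi|^2
+\sum_{k=0}^sy^k\,\psi^t\gamma_k\psi,\label{cubic}\\
\gamma_0=\begin{pmatrix}-\mathbf{1}&0\\0&\mathbf{1}\end{pmatrix},\qquad
\gamma_i=\begin{pmatrix}0&\Gamma_i\\ \Gamma_i^t&0\end{pmatrix},\qquad
\{\gamma_k,\gamma_l\}=2\delta_{kl}.\notag
\end{gather}
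This is the cubic form of the homogeneous space $L(q,P,\dot P)$ of \cite{dwvp}
with $q=s$. The labels $P$ and $\dot P$ count the irreducible Clifford modules
contained in $\psi$.

Every $L(q,P,\dot P)$ with $q\geq0$ is obtained from a theory in our list. To
see this, diagonalise $\gamma_0$ in \eqref{cubic}. For $q=0$ the two eigenspaces
give type I. For $q\geq1$ and a non-zero module, the symmetric matrices
$\gamma_i$ exchange the two eigenspaces, and their off-diagonal blocks give
type II. If there is no $\psi$, then \eqref{cubic} is the reduction of the
theory with $n_T=q+1$ and $n_V=0$.

The usual uplift of \eqref{cubic} takes $w^+$ as the Kaluza-Klein scalar and has
$n_T=q+1$. It is shown in \cite{afl} that it violates gauge invariance for all
the non-symmetric spaces. The uplift above takes $\tau=\sigma+y^0$ instead, and
it always satisfies \eqref{null}. That $L(0,P)$ has two uplifts, with
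$(n_T,n_V)=(1,P)$ and $(P+1,0)$, was already known (see \cite{co}).

\section{Conclusion}

We have found all the ungauged $\mathcal{N}=2$, $D=6$ supergravities which have
a doubled coset realisation, and for each we have given the superalgebra, the
coset map and the twisted self-duality condition. Gauge invariance is the Jacobi
identity of the three odd generators of degree one. The existence of the coset
further requires the symmetries of the couplings to be transitive on the
scalars. These two conditions leave only the families \eqref{typeI} and
\eqref{typeII}, infinitely many members of which lie outside the symmetric
class. As a consequence, every homogeneous very special geometry
$L(q,P,\dot P)$ with $q\geq0$ has a gauge invariant origin in six dimensions.

The analysis is classical and local. We have not imposed the cancellation of
one-loop anomalies, and gravity and the fermions are not dualised. The
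non-existence statement concerns realisations with one generator for each field
and each dual field, as in \cite{cjlp,yilmaz}. It would be interesting to extend
\eqref{explicit} by five-form and six-form generators and to use them to
classify the gaugings of the new theories, as was done with the embedding tensor
for the magical ones \cite{gss}.

\end{document}
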